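\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\VV}{\mathfrak{V}}
\newcommand{\YY}{\mathfrak{Y}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Maximal operators with prescribed Lorentz bounds]{A short construction of maximal operators with prescribed Lorentz bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Kosz on the centered Hardy--Littlewood maximal operator $\MM$ in non-doubling metric measure spaces. The first prescribes the set of $r$ for which $\MM$ maps $L^{p,q}$ to $L^{p,r}$. The second separates boundedness on $L^{p,1}$ from boundedness on $L^{p,q}$. Both follow, with all endpoint cases, from one construction which realizes a sequence of finite matrices inside $\MM$. For the first theorem the matrices have a single column, and for the second they sum a function over a random set.
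\end{abstract}

\maketitle

\section{Introduction} \label{S1}

On a doubling metric measure space the Hardy--Littlewood maximal operators are of weak type $(1,1)$ and bounded on $L^p$ for all $p>1$. Without doubling these estimates may fail. Sj\"ogren \cite{Sj} found this for the weak type $(1,1)$ of the non-centered operator with Gaussian measure in the plane, and H.-Q. Li \cite{Li} gave spaces in which the range of $L^p$-boundedness is restricted. Later Stempak \cite{St} obtained elementary discrete counterexamples for modified maximal operators. Developing these, Kosz \cite{K1,K2} described the possible ranges of strong, weak, and restricted weak type.

In \cite{K3} Kosz showed that the second Lorentz exponent can also be prescribed. His results are Theorems~\ref{T1} and~\ref{T2} below. Their proof uses four families of finite spaces, with a separate maximal estimate for each, and a combining technique which preserves the supremum of the norms up to constants. The proof of the first theorem then splits into four cases. For $p>1$ both results are contained in the classification in \cite{K4}, which is the closest later work; see also \cite[Chapter~4]{K5}. There one family of finite spaces suffices. It is governed by four sequences subject to six growth and divisibility conditions, and the combining technique is still needed.

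Our aim is to prove the two theorems of \cite{K3}, including the case $p=1$, with a single maximal estimate. Three observations make this possible. First, a private neighbor of suitable mass, which we call a counterweight, gives a ball exactly the measure that we want. This turns the problem into one about matrices and removes the distinction between $p=1$ and $p>1$. Second, the norms of the matrices can be made summable whenever boundedness is required, so Minkowski's inequality replaces the combining estimate. Third, independent random selection replaces the multilevel spaces behind Theorem~\ref{T2}. In particular, no separation of scales between the masses has to be arranged.

Several ingredients are borrowed. Spaces made of star-like pieces go back to \cite{St,K1}. From \cite{K3} we take the union of finite blocks at mutual distance $2$, the dyadic profile used in Section~\ref{S5}, and the idea of lowering averages by enlarging balls, which appears there for $p=1$. The growth rates in Lemmas~\ref{L1} and~\ref{L2} correspond to the two factors found in \cite[Section~3]{K4}. The strategy of building an abstract operator before the metric space was used, in a different way, by Naor and Tao \cite{NT}. Our $L^1$ bound is an instance of the Fubini argument for averaging operators in \cite{Al}, and the exponential moment in Section~\ref{S6} is Chernoff's classical device \cite{Ch}. No result of these papers is used in the proofs.

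Section~\ref{S2} collects notation and standard facts, and Section~\ref{S3} states the theorems. The space is built in Section~\ref{S4}. Two kinds of matrices are examined in Sections~\ref{S5} and~\ref{S6}, and the theorems are deduced in Section~\ref{S7}.

\section{Preliminaries} \label{S2}

As in \cite{K3}, we require a metric measure space $\XX=(X,\rho,\mu)$ to have finite diameter, finite measure, and balls of positive measure. With $B(x,s)$ denoting the open ball, the centered maximal operator is
\[
\MM_\XX f(x):=\sup_{s>0}\frac{1}{\mu(B(x,s))}\int_{B(x,s)}|f|\dd\mu .
\]
The space is \emph{non-doubling} if the ratios $\mu(B(x,2s))/\mu(B(x,s))$ are unbounded.

Let $d_f(t):=\mu(\{|f|>t\})$ and let $f^*$ be the decreasing rearrangement of $f$. For $p\in[1,\infty)$ and $q\in[1,\infty]$ the Lorentz quasi-norm is
\[
\|f\|_{p,q}:=p^{1/q}\big\|t\,d_f(t)^{1/p}\big\|_{L^q({\rm d}t/t)}
=\big\|t^{1/p}f^*(t)\big\|_{L^q({\rm d}t/t)},
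\]
where $1/\infty=0$. Multiplying the measure by $a>0$ multiplies this quantity by $a^{1/p}$. The constants implicit in $\lesssim$, $\gtrsim$, and $\simeq$ depend only on the Lorentz exponents. We need four standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item \label{F1} If $q\le r$, then $\|f\|_{p,r}\lesssim\|f\|_{p,q}$.
\item \label{F2} If $p>1$ and a linear operator $R$ has norm at most $4$ on both $L^1$ and $L^\infty$, then $\|Rf\|_{p,q}\lesssim\|f\|_{p,q}$.
\item \label{F3} If $p>1$, then $\|f\|_1\lesssim\|f\|_{p,r}$ on every probability space.
\item \label{F4} For non-negative functions $g_n$ we have $\|\sup_n g_n\|_{p,r}\le\sum_n\|g_n\|_{p,r}$.
\end{enumerate}
For \ref{F1} see \cite[Chapter~4, Proposition~4.2]{BS}. Fact \ref{F2} is the real interpolation theorem for the couple $(L^1,L^\infty)$; see \cite[Theorems~3.1.2 and~5.3.1]{BL}. To get \ref{F3}, integrate $f^*(t)\le t^{-1/p}\|f\|_{p,\infty}$ over $(0,1)$ and use \ref{F1}. Finally, $g=\sup_n g_n$ satisfies $d_g^{1/p}\le\sum_n d_{g_n}^{1/p}$, so \ref{F4} follows from Minkowski's inequality in $L^r({\rm d}t/t)$. Note that \ref{F4} is valid also for $p=1$.

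\section{Main results} \label{S3}

Following \cite{K3}, we call $(p,q,r)$ \emph{admissible} if $p\in[1,\infty)$, $1\le q\le r\le\infty$, and $q=1$ whenever $p=1$. We write $\cc(p,q,r,\XX)\in[0,\infty]$ for the norm of $\MM_\XX$ from $L^{p,q}(\XX)$ to $L^{p,r}(\XX)$.

\begin{theorem}[Kosz] \label{T1}
For every admissible $(p_0,q_0,r_0)$ there are non-doubling metric measure spaces $\UU$ and $\VV$ such that, for all $r\in[q_0,\infty]$,
\[
\cc(p_0,q_0,r,\UU)<\infty\iff r>r_0,
\qquad
\cc(p_0,q_0,r,\VV)<\infty\iff r\ge r_0 .
\]
\end{theorem}

\begin{theorem}[Kosz] \label{T2}
For every admissible $(p_0,q_0,r_0)$ with $q_0>1$ there is a non-doubling metric measure space $\YY$ such that
\[
\cc(p_0,1,r_0,\YY)<\infty,\qquad \cc(p_0,q_0,r_0,\YY)=\infty .
\]
\end{theorem}

\section{Counterweight technique} \label{S4}

Let $I$ be a non-empty finite set with counting measure, and let $Z$ be a non-empty finite set with a finite measure $\sigma$ charging every point. Suppose that each $z\in Z$ is assigned a set $E(z)\subset I$ and a number $w(z)\ge \#I+1$. We call
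\[
Tf(z):=\frac{1}{w(z)}\sum_{i\in E(z)}f(i),\qquad z\in Z,
\]
a \emph{test operator}, and we denote by $\|T\|_{p,q,r}$ its norm from $L^{p,q}(I)$ to $L^{p,r}(Z,\sigma)$. For this norm, as for that of $\MM_\XX$, it is enough to consider $f\ge0$.

\begin{proposition} \label{P}
For every sequence $(T_n)_{n\in\NN}$ of test operators there is a non-doubling metric measure space $\XX$ such that, for all admissible $(p,q,r)$,
\[
\sup_{n}\|T_n\|_{p,q,r}\le\cc(p,q,r,\XX)\lesssim 1+\sum_{n}\|T_n\|_{p,q,r}.
\]
\end{proposition}

\begin{proof}
Let $I_n,Z_n,\sigma_n,E_n,w_n$ be the data of $T_n$, with all the sets $I_n$, $Z_n$ pairwise disjoint. We may assume that $\sigma_n(\{z\})<1$ for every $z\in Z_n$. Indeed, we can replace $z$ by finitely many copies which share its mass equally and inherit $E_n(z)$ and $w_n(z)$. This does not change the distribution function of $T_nf$.

For each $z\in Z_n$ introduce a new point $z'$, its \emph{counterweight}. Let $X_n$ consist of $I_n$, $Z_n$, and these new points, and set $X:=\bigcup_nX_n$. For $i\in I_n$ and $z\in Z_n$ put
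\[
\mu(\{i\}):=\varepsilon_n,\qquad
\mu(\{z\}):=\varepsilon_n\sigma_n(\{z\}),
\]
\[
\mu(\{z'\}):=\varepsilon_n\big(w_n(z)-\#E_n(z)-\sigma_n(\{z\})\big),
\]
where $\varepsilon_n>0$ is chosen so that $\mu(X_n)=2^{-n}$. All masses are positive and $\mu(X)=1$.

For each $n$ join any two points of $I_n$, and join each $z\in Z_n$ to $z'$ and to the points of $E_n(z)$. Two different points of $X$ are at distance $1$ if they are joined, and at distance $2$ otherwise. This defines a metric $\rho$, and we set $\XX:=(X,\rho,\mu)$. The only balls centered at $x$ are $\{x\}$, $B_x:=B(x,3/2)$, and $X$. If $x\in X_n$, then $\mu(B_x)\le 2^{-n}$ and $\mu(B(x,3))=1$, so $\XX$ is non-doubling. For $i\in I_n$ and $z\in Z_n$ we have
\begin{equation} \label{1}
I_n\subset B_i\subset X_n,\qquad B_{z'}=\{z,z'\},\qquad B_z=\{z,z'\}\cup E_n(z),
\end{equation}
and the mass of the counterweight was chosen to give
\begin{equation} \label{2}
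\mu(B_z)=\varepsilon_nw_n(z).
\end{equation}

Let $f\ge0$ be a function on $X$. We apply $T_n$ to the restriction of $f$ to $I_n$ and extend the result by zero outside $Z_n$. The common factor $\varepsilon_n$ in the measures on $I_n$ and $Z_n$ does not affect $\|T_n\|_{p,q,r}$. By \eqref{2}, the contribution of $E_n(z)$ to the average of $f$ over $B_z$ is exactly $T_nf(z)$. Hence $\MM_\XX f\ge T_nf$, and taking $f$ supported in $I_n$ proves the lower bound.

For the upper bound, partition $X$ into \emph{cells}, namely the sets $I_n$ and the pairs $\{z,z'\}$. For a cell $Q$ let $Q^+:=X_n$ if $Q=I_n$, and $Q^+:=Q$ if $Q$ is a pair. Define a linear operator $S$ by
\[
Sf(x):=\frac{1}{\mu(B_x)}\int_{B_x\cap Q^+}f\dd\mu,\qquad x\in Q .
\]
By \eqref{1} and \eqref{2}, the average of $f$ over $B_x$ equals $Sf(x)+\sum_nT_nf(x)$ for every $x\in X$. Clearly $\|Sf\|_\infty\le\|f\|_\infty$. Moreover, $Q\subset B_x$ for $x\in Q$, and every point lies in at most two of the sets $Q^+$. Therefore
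\[
\|Sf\|_1=\sum_Q\int_QSf\dd\mu\le\sum_Q\int_{Q^+}f\dd\mu\le2\|f\|_1 .
\]
Thus $Rf:=f+Sf+\int_Xf\dd\mu$ defines a linear operator of norm at most $4$ on $L^1$ and on $L^\infty$. It is bounded on $L^{p,q}$, by \ref{F2} if $p>1$ and directly if $p=q=1$. So $\|Rf\|_{p,r}\lesssim\|f\|_{p,q}$ by \ref{F1}. Since the functions $T_nf$ have disjoint supports,
\[
\MM_\XX f\le Rf+\sum_nT_nf\le2\sup\{Rf,\,T_1f,\,T_2f,\dots\}.
\]
Now \ref{F4} and $\|T_nf\|_{p,r}\le\|T_n\|_{p,q,r}\|f\|_{p,q}$ give the upper bound.
\end{proof}

\section{Test operators of first type} \label{S5}

Fix $p\in[1,\infty)$, $\lambda>0$, and $l\in\NN$. Let $I$ be a single point and let $Z:=\{1,\dots,l\}$. For $j\in Z$ put
\[
E(j):=I,\qquad w(j):=2^j,\qquad \sigma(\{j\}):=(\lambda2^j)^p .
\]
We denote the resulting test operator by $A_{p,\lambda,l}$.

\begin{lemma} \label{L1}
For all $q,r\in[1,\infty]$ we have $\|A_{p,\lambda,l}\|_{p,q,r}\simeq\lambda\, l^{1/r}$.
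\end{lemma}

\begin{proof}
The domain is one-dimensional, so the norm is comparable to $\|h\|_{p,r}$, where $h(j):=2^{-j}$. For $t\ge1/2$ we have $d_h(t)=0$. For $0<t<1/2$ the geometric sum $d_h(t)=\sum_{j\le l,\ 2^j<1/t}(\lambda2^j)^p$ is comparable to its last term, so
\[
t\,d_h(t)^{1/p}\simeq\lambda\min\{1,2^lt\}.
\]
This settles the case $r=\infty$. For $r<\infty$ it remains to note that
\[
\int_0^{1/2}\min\{1,2^lt\}^r\,\frac{{\rm d}t}{t}=\frac1r+(l-1)\log2\simeq l. \qedhere
\]
\end{proof}

\section{Test operators of second type} \label{S6}

Fix $p\in(1,\infty)$, $\lambda>0$, and an integer $K\ge2$. Let $I:=\{1,\dots,K\}$ and let $Z$ be the family of all subsets of $I$. Let $\PP$ be the law of the random set $z\in Z$ which contains each $i\in I$ independently with probability $\pi_i:=\frac12\, i^{1/p-1}\in(0,1)$. Put
\[
E(z):=z,\qquad w(z):=K+1,\qquad\sigma:=\lambda^p(K+1)^p\,\PP .
\]
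We denote the resulting test operator by $D_{p,\lambda,K}$.

\begin{lemma} \label{L2}
For all $q,r\in[1,\infty]$ we have
\[
\|D_{p,\lambda,K}\|_{p,1,r}\lesssim\lambda,
\qquad
\|D_{p,\lambda,K}\|_{p,q,r}\gtrsim\lambda(\log K)^{1-1/q}.
\]
\end{lemma}

\begin{proof}
Write $u_f(z):=\sum_{i\in z}f(i)$. The norm of $D_{p,\lambda,K}f$ in $L^{p,r}(\sigma)$ equals $\lambda\|u_f\|_{p,r}$, where here and below norms of $u_f$ are taken with respect to $\PP$.

Let $f\ge0$ and $\|f\|_{p,1}=1$, and let $a_1\ge\dots\ge a_K$ be the values of $f$. Since $t^{1/p-1}$ is decreasing, the rearrangement inequality gives
\[
1=\sum_{i=1}^Ka_i\int_{i-1}^it^{1/p-1}\dd t\ge\sum_{i=1}^Ka_i\,i^{1/p-1}\ge2\sum_{i=1}^K\pi_if(i).
\]
In particular $f\le a_1\le1$. By independence and the bound $e^v-1\le2v$ for $v\in[0,1]$,
\[
\EE\, e^{u_f}=\prod_{i=1}^K\Big(1+\pi_i\big(e^{f(i)}-1\big)\Big)\le\exp\Big(2\sum_{i=1}^K\pi_if(i)\Big)\le e .
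\]
Hence $\PP(u_f>t)\le e^{1-t}$ for $t>0$, and so $\|u_f\|_{p,r}\lesssim1$. This is the first estimate.

For the second, take $g(i):=i^{-1/p}$. Then $g^*(t)\le\min\{1,t^{-1/p}\}$ and $g^*$ vanishes on $[K,\infty)$, so $\|g\|_{p,q}\lesssim(\log K)^{1/q}$. On the other hand, by \ref{F3},
\[
\|u_g\|_{p,r}\gtrsim\EE\, u_g=\sum_{i=1}^K\frac{1}{2i}\ge\frac12\log K. \qedhere
\]
\end{proof}

\section{Proofs of Theorem~\ref{T1} and Theorem~\ref{T2}} \label{S7}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $T_n^\pm:=A_{p_0,\lambda,l}$ with $l=2^n$ and $\lambda=n^{\pm2}\,2^{-n/r_0}$. By Lemma~\ref{L1},
\[
\|T_n^\pm\|_{p_0,q_0,r}\simeq n^{\pm2}\,2^{n(1/r-1/r_0)} .
\]
For either sign this sequence is summable if $r>r_0$ and unbounded if $r<r_0$. At $r=r_0$ it is unbounded for the plus sign and summable for the minus sign. So Proposition~\ref{P} yields $\UU$ from $(T_n^+)_{n\in\NN}$ and $\VV$ from $(T_n^-)_{n\in\NN}$.
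\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Admissibility and $q_0>1$ force $p_0>1$. Let $T_n:=D_{p_0,\lambda,K}$ with $K=2^{2^n}$ and $\lambda=n^{-2}$. By Lemma~\ref{L2},
\[
\|T_n\|_{p_0,1,r_0}\lesssim n^{-2},
\qquad
\|T_n\|_{p_0,q_0,r_0}\gtrsim n^{-2}\,2^{n(1-1/q_0)} .
\]
The first sequence is summable and the second is unbounded, so Proposition~\ref{P} yields $\YY$.
\end{proof}

We end with a remark on the question, raised at the end of \cite{K3} and answered in \cite{K4}, whether $L^{p_0,1}$ in Theorem~\ref{T2} can be replaced by $L^{p_0,q_1}$ with $1<q_1<q_0$. The same operators give the answer. For $f$ on $\{1,\dots,K\}$ the function $f^*$ is constant on $[0,1)$ and vanishes on $[K,\infty)$, so H\"older's inequality on $(1,K)$ gives $\|f\|_{p,1}\lesssim(\log K)^{1-1/q}\|f\|_{p,q}$. Thus the second estimate of Lemma~\ref{L2} is two-sided. With $K=2^{2^n}$ and $\lambda=n^{-2}\,2^{-n(1-1/q_1)}$ we get $\|D_{p_0,\lambda,K}\|_{p_0,q,r}\simeq n^{-2}\,2^{n(1/q_1-1/q)}$. Proposition~\ref{P} then provides a space $\XX$ for which, among admissible triples $(p_0,q,r)$, the constant $\cc(p_0,q,r,\XX)$ is finite exactly when $q\le q_1$.

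\end{document}
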